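\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Hypothesis}[Lemma]{Hypothesis}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
{\Large\bf Depinning asymptotics in ergodic media with temporal modulation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Scheel and Tikhomirov showed that fronts in a static ergodic medium of local dimension $\kappa$ depin with exponent $\frac12(2-\kappa)_+$. We extend this law to media that also vary in time. For an open set of weak, slow modulations with $m$ frequencies, the exponent is $\frac12(\max\{m,2\}-\kappa)_+$. An arbitrarily weak modulation can therefore turn a jump of the speed into a power law of any prescribed high order. For random modulation we find an essential singularity, with $\kappa$ in the algebraic prefactor. We verify the assumptions of the quasiperiodic result for the Nagumo equation.
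\end{abstract}

\section{Fronts in modulated media --- background and main results}\label{s:1}

Consider a front between the stable states $\pm1$ of the Nagumo equation
\[
U_t=U_{xx}+(1-U^2)(U+A(x,t)).
\]
Spatial variations of the imbalance $A$ can hold the front in place until the mean imbalance $\mu$ exceeds a threshold $\mu_c$. For static media, Scheel and Tikhomirov \cite{ST} describe the position $\xi$ of the front by $\dot\xi=s(S_\xi\theta;\mu)$, where the flow $S$ generates the medium and preserves an ergodic measure $\nu$. If $s(\cdot;\mu_c)$ vanishes at a single nondegenerate minimum, at which $\nu$ has local dimension $\kappa$, they prove that the mean speed satisfies
\begin{equation}\label{e:ST}
\bar s\asymp(\mu-\mu_c)^{1-\kappa/2}\quad(\kappa<2),\qquad
\bar s\asymp|\log(\mu-\mu_c)|^{-1}\quad(\kappa=2),\qquad
\bar s\asymp1\quad(\kappa>2).
\end{equation}
Here $\asymp$ denotes upper and lower bounds with positive constants independent of $\mu$.

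\paragraph{Pinning under modulation --- the question.}
The proof of \eqref{e:ST} writes $\bar s$ as the harmonic mean of $s$. No such formula is available once $s$ depends on time. Fronts then advance and retreat, and the time needed to pass an obstacle depends on the time of arrival. Periodic, quasiperiodic and random time dependence are listed as open directions in \cite[\S5]{ST}. We treat all three.

\paragraph{Pinning under modulation --- our results.}
The spatial medium remains a general ergodic flow.
\begin{enumerate}
\item For weak, slow modulation with $m$ badly approximable frequencies, Theorem~\ref{t:1} gives
\begin{equation}\label{e:law}
\bar s\asymp(\mu-\mu_c)^\gamma,\qquad
\gamma=\max\Big\{\frac{m_*-\kappa}{2},0\Big\},\qquad m_*=\max\{m,2\},\quad \kappa\ne m_*.
\end{equation}
The static case is $m=0$. For $m=1$, all of \eqref{e:ST} persists, at any frequency. For $m\ge3$, the critical dimension moves from $2$ to $m$.
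\item For a modulation that switches randomly between two values, Theorem~\ref{t:2} gives
\[
\bar s\asymp(\mu-\mu_c)^{-3(\kappa-1)/4}\exp\big(-\Gamma/\sqrt{\mu-\mu_c}\big),
\]
with an explicit $\Gamma>0$. The transition is continuous for every $\kappa$.
\item Theorem~\ref{t:3} establishes \eqref{e:law} for the Nagumo equation with weak quasiperiodic $A$.
\end{enumerate}
All bounds hold for both the lower and the upper limit of $\xi(t)/t$. Unlike \cite{ST}, we assume that the critical point is not a rest point of $S$.

To see why \eqref{e:law} is plausible, put $\lambda=\mu-\mu_c$. Obstacles whose strength is within $\lambda$ of the maximum are a distance $\lambda^{-(\kappa-1)/2}$ apart. If each of them yields only when the temporal phase is within $\sqrt\lambda$ of an optimal value, each costs a time $\lambda^{-(m-1)/2}$. The main work is to prove this localization of the phase. The modulation is fixed while $\lambda\to0$, so an adiabatic approximation is not accurate enough, and near-returns of the phase must be controlled on all time scales.

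\paragraph{Static media.}
Ankney, Avery, Khain and Scheel \cite{AAKS} carry \eqref{e:ST} over to lattices and explore its limits numerically. Position equations for weak inhomogeneities are derived in \cite{BDK}. Ding, Liang and Xu \cite{DLX} justify the reduction to positional dynamics for large and small spatial periods, and obtain speed laws near degenerate zeros. These works concern media that do not depend on time.

\paragraph{Forced saddle-nodes and spectral edges.}
In a spatially periodic medium, $\bar s$ is the rotation number of a forced circle flow. Quasiperiodic forcing can make the saddle-node at $\mu_c$ nonsmooth \cite{J}; see \cite{OWGF} for numerical scaling laws. For an exactly quadratic vector field, the rotation number is, up to normalization, the integrated density of states of a Schr\"odinger operator \cite{JM}. The value $\gamma=(m-1)/2$ at $\kappa=1$ is then suggested by the localized states of \cite{S,FSW}, and especially by the inductive analysis of the spectral edge for large analytic potentials by Goldstein, Schlag and Voda \cite{GSV}. We borrow from that literature the idea of excluding resonances by induction on scales. We also use nonlinear versions of the ground state representation and of the IMS localization formula \cite{CFKS}. Our induction rests on a convexity inequality. It needs only $C^2$ regularity and treats a continuum of obstacles at once.

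\paragraph{Random forcing.}
Exact drift formulas for two-state noise in periodic potentials are reviewed in \cite{B}, and Section~\ref{s:4} uses the same solvable structure. Emilsd\'ottir and Monakov \cite{EM} prove Lifshitz-tail asymptotics for rotation numbers of random circle maps, which is the mechanism behind the exponential in (2). The contribution of Theorem~\ref{t:2} is the law, up to a bounded factor, in ergodic media of any dimension.

\paragraph{Outline.}
Section~\ref{s:2} states the main theorem and reduces it to a localization property, which Section~\ref{s:3} proves. Section~\ref{s:4} treats random modulation and Section~\ref{s:5} the Nagumo equation. Section~\ref{s:6} lists what remains open.

\section{Depinning with quasiperiodic modulation --- abstract result}\label{s:2}

As in \cite{ST}, we start from a reduced equation for the position.

\begin{Hypothesis}[positional dynamics]\label{h:1}
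Let $S$ be a smooth flow on a compact $n$-dimensional manifold $\M$, with ergodic probability measure $\nu$. The position solves
\begin{equation}\label{e:pos}
\dot\xi=s(S_\xi\theta,\varphi+\varepsilon\omega t;\mu),\qquad s\in C^2(\M\times\T^m\times[-1,1]),
\end{equation}
where $\T^0$ is a point and $|\omega|=1$ if $m\ge1$. If $m\ge2$, then $|k\cdot\omega|\ge c|k|^{-(m-1)}$ for some $c>0$ and all $k\in\Z^m\setminus\{0\}$.
\end{Hypothesis}

An example is $\omega$ parallel to $(1,2^{1/m},\dots,2^{(m-1)/m})$. We take $s$ close to $s_0+\delta s_1$, with $s_0$ as in \cite{ST}.

\begin{Hypothesis}[generic pinning and modulation]\label{h:2}
The functions $s_0(\theta;\mu)$ and $s_1(\theta,\varphi;\mu)$ are $C^2$. The function $s_0(\cdot;0)$ is positive except for one zero $\theta_*$, which is not a rest point of $S$, and
\[
D^2_\theta s_0(\theta_*;0)>0,\qquad b:=\partial_\mu s_0(\theta_*;0)>0.
\]
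The maximum of $s_1(\theta_*,\cdot;0)$ is attained at a single point and is nondegenerate.
\end{Hypothesis}

Following \cite{ST}, we say that $\nu$ has \emph{local dimension} $\kappa$ at $\theta$ if $\nu(B_r(\theta))\asymp r^\kappa$ for small $r$. We write $\bar s_-$ and $\bar s_+$ for the lower and upper limits of $\xi(t)/t$ as $t\to\infty$.

\begin{Theorem}\label{t:1}
Assume Hypotheses \ref{h:1} and \ref{h:2}. There are $\delta_0,\varepsilon_0>0$ and, for each $\delta\in(0,\delta_0]$, a $C^2$-neighborhood $\mathcal U_\delta$ of $s_0+\delta s_1$ with the following property. Let $s\in\mathcal U_\delta$ and $\varepsilon>0$, with $\varepsilon\le\varepsilon_0\sqrt\delta$ if $m\ge2$. Then there are $\mu_c=O(\delta)$ and $\theta_c=\theta_*+O(\sqrt\delta)$, independent of $\nu$, such that if $\nu$ has local dimension $\kappa$ at $\theta_c$, the following holds for $\nu$-almost every $\theta$, every $\varphi$, and all $\mu$ near $\mu_c$:
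\begin{itemize}
\item for $\mu<\mu_c$, every solution of \eqref{e:pos} is bounded;
\item for $\mu>\mu_c$, every solution satisfies
\[
\bar s_\pm\asymp\begin{cases}(\mu-\mu_c)^{(m_*-\kappa)/2},&\kappa<m_*,\\ 1,&\kappa>m_*;\end{cases}
\]
\item for $\mu>\mu_c$ and $\kappa=m_*$, we have $\bar s_-\ge c\,|\log(\mu-\mu_c)|^{-1}$, with a matching upper bound on $\bar s_+$ if $m\le1$.
\end{itemize}
The same bounds hold for $t\to-\infty$.
\end{Theorem}

For $m=0$, $s_1=0$ and $s=s_0$, we have $\mu_c=0$ and $\theta_c=\theta_*$, and we recover \eqref{e:ST}. If $\nu$ has a positive continuous density, the dimension condition holds with $\kappa=n$ wherever $\theta_c$ lies.

\paragraph{Gates.}
Let $a=\frac12\partial_\xi^2s_0(S_\xi\theta_*;0)|_{\xi=0}>0$. Choose a flow box $(X,\Psi)\in\R\times\R^{n-1}$ at $\theta_*$, in which $S$ translates $X$ and $s_0(\cdot;0)$ has quadratic part $aX^2+|\Psi|^2$. Put $\hat s_1=\max s_1(\theta_*,\cdot;0)$ and $q=\hat s_1-s_1(\theta_*,\cdot;0)\ge0$. Substitute
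\[
X=\sqrt{\delta/a}\,x,\qquad \Psi=\sqrt\delta\,\psi,\qquad b\mu=\delta(\tilde\mu-\hat s_1),\qquad \sigma^2=\varepsilon/\sqrt{a\delta},
\]
and use $\sqrt{a\delta}\,t$ as the new time. Then $\psi$ is constant along trajectories, and
\[
\dot x=f(x,\psi,\varphi+\sigma^2\omega t),\qquad f=s/\delta=\tilde\mu+x^2+|\psi|^2-q(\varphi)+h(x,\psi,\varphi;\tilde\mu).
\]
We keep $|\tilde\mu|\le1+\max q$. Since $s_0(\theta;0)\ge c\,\mathrm{dist}(\theta,\theta_*)^2$, we can fix a large $R$, independent of $\delta$, such that $s\ge\delta$ outside the box $\{|x|<R,\ |\psi|<R\}$. On the doubled box, $h$ is arbitrarily small in $C^2$ when $\delta$ and $\mathcal U_\delta$ are small. We cut $h$ off outside the box. Thus $f$ is defined for all $(x,\psi)$, $h$ has compact support, and $\|h\|_{C^2}\le\eta$ with $\eta$ as small as we wish. Also $f\ge x^2/2$ for $|x|\ge R$.

A \emph{gate} is a segment of the orbit of $\theta$ inside the box, labeled by its value of $\psi$. Fronts enter gates only from the left and leave them only to the right.

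\paragraph{A variational description of the threshold.}
Fix $\tilde\mu$ and add a parameter $\lambda$, which we call the \emph{level}:
\begin{equation}\label{e:level}
\dot x=f(x,\psi,\varphi+\sigma^2\omega t)+\lambda .
\end{equation}
With a solution we associate $p=f_x(x(t),\psi,\varphi+\sigma^2\omega t)$ and its \emph{profile} $u=\exp(-\frac12\int p\,dt)$.

A \emph{passage} is a solution on a bounded interval $I=(t_-,t_+)$ that runs from $-\infty$ to $+\infty$. The variable $-1/x$ is regular at infinity. Hence a solution can be started from $-\infty$ at any time, and $x=(t_\pm-t)^{-1}+O(1)$ near the ends of a passage. There $u\asymp|t-t_\pm|$ and $u'$ is bounded. We extend the profile of a passage by zero and normalize it by $\|u\|=1$, in the norm of $L^2(\R)$. At levels $\lambda\ge0$, a solution that goes from $-R$ to $R$ extends to a passage within a bounded additional time.

The Legendre transform of $f$ in $x$ is
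\[
L(p,\psi,\varphi)=\max_x\,(px-f)=\tfrac14p^2-\tilde\mu-|\psi|^2+q(\varphi)+O(\eta),
\]
with an error that is $O(\eta)$ in $C^2$. In particular $\frac13\le L_{pp}\le1$. For compactly supported Lipschitz functions $v$, define
\[
\E_{\psi,\varphi}(v)=\int_{v\ne0} v^2\,L\big(-2v'/v,\psi,\varphi+\sigma^2\omega t\big)\,dt,\qquad
\Lambda(\psi)=\inf_{\varphi,\ \|v\|=1}\E_{\psi,\varphi}(v).
\]

\begin{Lemma}[duality]\label{l:dual}
Fix $\psi$ and $\varphi$.
\begin{enumerate}
\item[(i)] Let $u$ be the profile of a solution at level $\lambda$ on an open interval $I$, and let $\chi$ be Lipschitz. If $\chi$ has compact support in $I$, or if the solution is a passage, then
\begin{equation}\label{e:gs}
0\le\E(\chi u)-\lambda\|\chi u\|^2\le2\int\chi'^2u^2 .
\end{equation}
\item[(ii)] Suppose that $v$ is supported in a compact interval $J$ and $\E(v)<\lambda\|v\|^2$. Then no solution at level $\lambda$ exists on all of $J$, and every neighborhood of $J$ contains a passage at level $\lambda$.
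\item[(iii)] Suppose that there is a passage at level $\lambda$ on $I$, and let $T>0$. Then every neighborhood of $\bar I$ contains a passage at level $\lambda+20/T^2$ of duration at most $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put $\rho=\chi^2u^2$ and $\tilde p=-\rho'/\rho=p-2\chi'/\chi$. Since $L_p(p)=x$ and $L(p)=px-f$,
\[
0\le L(\tilde p)-(\tilde px-f)\le\tfrac12(\tilde p-p)^2 .
\]
Multiply by $\rho$ and integrate. As $\rho x$ vanishes at the ends of $I$, we have $\int\rho(\tilde px-f)=\int\rho(\dot x-f)=\lambda\int\rho$.

(ii) A solution on $J$ would contradict (i) with $\chi=v/u$. So the solution that leaves $-\infty$ just before $J$ blows up no later than the end of $J$.

(iii) Take $T'<T$ with $2\pi^2/T'^2<20/T^2$. Let $\chi_r(t)=\cos(\pi(t-r)/T')$ for $|t-r|\le T'/2$, and zero otherwise. Averaging over $r$ gives an $r$ with $\chi_ru\ne0$ and $\int\chi_r'^2u^2\le(\pi/T')^2\|\chi_ru\|^2$. Now apply (i) and (ii).
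\end{proof}

In particular, $\E(u)=\lambda$ for a passage. Passages exist, for some $\varphi$, at every level above $\Lambda(\psi)$, and at no level below it.

We have $-C\eta\le\Lambda+\tilde\mu+|\psi|^2\le\max q+C\eta$ and $-2\le\partial_{\tilde\mu}L\le-\frac12$. Hence $\max_\psi\Lambda$ vanishes at exactly one value $\tilde\mu_c$, which defines $\mu_c$. \emph{From now on, $f$, $L$ and $\Lambda$ are taken at $\tilde\mu_c$.} The function $\Lambda+\frac12|\psi|^2$ is an infimum of concave functions of $\psi$. So $\Lambda$ is continuous, it has a unique maximizer $\psi_c$, and
\begin{equation}\label{e:conc}
\Lambda(\psi)\le-\tfrac12|\psi-\psi_c|^2 .
\end{equation}
Since $\Lambda+|\psi|^2$ has oscillation $O(\eta)$, we have $|\psi_c|^2=O(\eta)$. We let $\theta_c$ be the point $(x,\psi)=(0,\psi_c)$. If $f$ is even in $\psi$, uniqueness gives $\theta_c=\theta_*$.

\paragraph{Waiting times.}
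We use the following filling estimate \cite{BGW,BBB}: if $|k\cdot\omega|\ge c|k|^{-\tau}$ for all nonzero $k\in\Z^m$, then every orbit segment of length $Cr^{-\tau}$ of the linear flow in direction $\omega$ is $r$-dense in $\T^m$.

\begin{Lemma}[longest wait]\label{l:wait}
For $|\psi|\le R$ and bounded $E>0$, no solution at level $\Lambda(\psi)+E$ exists for longer than $CE^{-(m_*-1)/2}$.
\end{Lemma}

\begin{proof}
Take a passage at level $\Lambda+E/4$ and apply Lemma~\ref{l:dual}(iii) with $T^2=80/E$. After a time shift, we obtain a normalized $u$ supported in $[0,T]$ with $\min_\varphi\E_{\psi,\varphi}(u)\le\Lambda+E/2$. The second derivatives of $\varphi\mapsto\E_{\psi,\varphi}(u)$ are bounded independently of $u$. Therefore $\E_{\psi,\varphi}(u)<\Lambda+E$ on a ball of radius $c\sqrt E$ around a minimum point. The phase enters this ball within time $CE^{-(m-1)/2}$ if $m\ge2$, and within bounded time if $m\le1$. By Lemma~\ref{l:dual}(ii), no solution survives a further time $T$.
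\end{proof}

The converse estimate is the core of the argument. We prove it in Section~\ref{s:3}.

\begin{Proposition}[localization of the phase]\label{p:loc}
Let $m\ge2$ and let $\eta,\sigma$ be sufficiently small. There is $C$ such that, for each small $\lambda>0$, some ball $B_\lambda\subset\T^m$ of radius $C\sqrt\lambda$ has the following property. For every passage at level $\lambda$ with $|\psi-\psi_c|\le\sqrt\lambda$, the phase $\varphi+\sigma^2\omega t$ lies in $B_\lambda$ at some time within distance $C$ of the interval of the passage.
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{t:1}]
Constants may now depend on $s$, $\varepsilon$ and $\nu$. By invariance, $\nu=dX\otimes\nu_\perp$ in the flow box, and $\nu_\perp\{|\psi-\psi_c|\le r\}\asymp r^{\kappa-1}$. By Birkhoff's theorem, for almost every $\theta$ and all integers $i\ge0$, the gates with $|\psi-\psi_c|\le2^{-i}$ have spatial density $\asymp2^{-i(\kappa-1)}$. Fix such a $\theta$, and put $\lambda=\tilde\mu-\tilde\mu_c$. Within a gate, the true vector field lies between those of \eqref{e:level} at levels $\lambda/2$ and $2\lambda$.

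\emph{Pinning.} For small $\lambda<0$, gates with $\psi$ near $\psi_c$ satisfy $\Lambda(\psi)>\lambda/2$. They admit no passage at level $\lambda/2$, so they cannot be crossed. Since $s>0$ between gates, $\xi$ is bounded for $t\ge0$.

\emph{Lower bounds.} Let $\lambda>0$. By \eqref{e:conc} and Lemma~\ref{l:wait}, the time spent in a gate is at most a constant times
\[
W(\psi)=(\lambda+|\psi-\psi_c|^2)^{-(m_*-1)/2}\asymp1+\sum_{\sqrt\lambda\le2^{-i}\le1}2^{i(m_*-1)}\mathbf 1_{\{|\psi-\psi_c|\le2^{-i}\}} .
\]
Between gates, $s\ge\delta$. The travel time per unit length is therefore asymptotically at most a constant times
\begin{equation}\label{e:sum}
1+\sum_{\sqrt\lambda\le2^{-i}\le1}2^{i(m_*-\kappa)}\asymp
\begin{cases}\lambda^{-(m_*-\kappa)/2},&\kappa<m_*,\\ |\log\lambda|,&\kappa=m_*,\\ 1,&\kappa>m_*.\end{cases}
\end{equation}
The front never retreats by more than one gate length, so all the lower bounds follow.

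\emph{Upper bounds for $m\ge2$.} By a large time $t$, the front has crossed at least $c\lambda^{(\kappa-1)/2}\xi(t)$ gates with $|\psi-\psi_c|\le\sqrt\lambda$. Each crossing forces a passage at level $2\lambda$. It thus gives a time $t_j$, at bounded distance from the crossing, at which the phase lies in $B_{2\lambda}$. Crossings occupy disjoint time intervals of length at least $c$, so the intervals $[t_j,t_j+1]$ have bounded overlap. During these intervals the phase lies in the tube $B_{2\lambda}+\sigma^2\omega[0,1]$, which has volume $O(\lambda^{(m-1)/2})$. Equidistribution gives, for large $t$,
\[
c\lambda^{(\kappa-1)/2}\xi(t)\le C\lambda^{(m-1)/2}\,t .
\]
Together with $\bar s_+\le\max s$, this proves the upper bounds.

\emph{Upper bounds for $m\le1$.} Now \eqref{e:level} is periodic in time; for $m=0$ choose any period. Periodic solutions exist at very negative levels, where the period map sends an interval into itself. At the extrema of a periodic solution $\dot x=0$, so $x^2+|\psi|^2$ plus the level is bounded above. By compactness, some periodic solution $x_1$, with label $\psi_1$, has maximal level $\lambda_1$.

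At this solution, the period map has derivative $1$ in $x$ and $0$ in $\psi$. Otherwise the implicit function theorem would give periodic solutions at higher levels. Consequently $\rho=\exp(-\int f_x\,dt)$ and $B=\int\rho f_\psi\,dt$, evaluated along $x_1$, are periodic. For a solution at level $\lambda'$, the variable $y=\rho(x-x_1)-B\cdot(\psi-\psi_1)$ satisfies
\[
\dot y=\rho\,(\lambda'-\lambda_1+\mathcal R),\qquad \mathcal R\asymp y^2+|\psi-\psi_1|^2,
\]
where $\mathcal R$ is the remainder of the first-order Taylor expansion of the uniformly convex function $f$ in $(x,\psi)$. Thus every gate has passages at all levels above $\lambda_1$, while $\Lambda(\psi_1)\ge\lambda_1$ by Lemma~\ref{l:dual}(ii). It follows that $\lambda_1=0$ and $\psi_1=\psi_c$.

Every passage at level $2\lambda$ therefore lasts at least $cW(\psi)$. A crossing lasts at least $\max\{c,cW-C\}\ge c'W$. So \eqref{e:sum} also bounds the travel time from below.

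Finally, the reflection $(t,\xi)\mapsto(-t,-\xi)$ preserves the hypotheses and maps passages to passages. This gives the statements for $t\to-\infty$.
\end{proof}

\begin{Remark}[existence of the mean speed]\label{r:lim}\rm
For $m\le1$ and each $\mu>\mu_c$ near $\mu_c$, we have $\bar s_-=\bar s_+$ almost surely. For $m\ge2$ the same holds for all but countably many such $\mu$, provided $\partial_\mu s>0$ everywhere.

To see this, let $T^+$ and $T^-$ be the supremum and infimum, over initial phases, of the travel time between two positions. They are subadditive and superadditive, respectively. By Kingman's theorem they have almost surely constant growth rates $\bar T^-(\mu)\le\bar T^+(\mu)$. If $\mu'>\mu$, then $s(\cdot,\varphi';\mu')\ge s(\cdot,\varphi;\mu)$ for $\varphi'$ close to $\varphi$. Every phase comes this close to any prescribed phase within a bounded time, during which the front moves a bounded distance. Comparison gives $\bar T^+(\mu')\le\bar T^-(\mu)$. So the two rates agree wherever the monotone function $\bar T^+$ is continuous. For $m\le1$ the prescribed phase is hit exactly, and we may take $\mu'=\mu$.
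\end{Remark}

\begin{Remark}[almost all frequencies]\rm
Let $m\ge3$. Almost every $\omega$ satisfies $|k\cdot\omega|\ge c_\tau|k|^{-\tau}$ for all $\tau>m-1$. Section~\ref{s:3} needs this only for $\tau=2m-3$, so the upper bounds are unchanged. Lemma~\ref{l:wait} holds with $E^{-\tau/2}$ for every such $\tau$. Hence $\log\bar s_\pm/\log(\mu-\mu_c)\to\gamma$ for almost every $\omega$.
\end{Remark}

\section{Localization of the phase --- induction on time scales}\label{s:3}

We prove Proposition~\ref{p:loc} by alternating two facts. Two low passages that are concentrated in time must occur at nearly the same phase. Nearly equal phases are far apart in time, and this forces concentration on the next longer time scale.

In this section, $c$ and $C$ are independent of $\eta$ and $\sigma$, and $o(1)$ refers to $\eta+\sigma\to0$. Let $H>0$ be the Hessian of $q$ at its minimum. We write $H[\zeta]=\zeta\cdot H\zeta$ and $\langle t\rangle=\sqrt{1+t^2}$.

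\paragraph{Rescaling.}
For small $\eta$, the function $L(0,\psi_c,\cdot)$ has a unique minimum point $\varphi_0$, which is nondegenerate. Substitute
\[
(x,\ \psi-\psi_c,\ \varphi-\varphi_0)=\sigma(x',\psi',\varphi'),\qquad t=t'/\sigma,\qquad (f,\lambda)=\sigma^2(f',\lambda'),
\]
and drop the primes. Second derivatives of $f$ and $L$ are unchanged, and so is Lemma~\ref{l:dual}. Now $\max\Lambda=\Lambda(0)=0$, and the phase is $\varphi+\omega t\in\R^m/\sigma^{-1}\Z^m$. Let $d(\varphi)$ be the distance to $0$ on this torus. Then
\begin{equation}\label{e:dio}
d(\omega t)\ge\min\{|t|,\ c\sigma^{-2}/|t|\}.
\end{equation}
Indeed, suppose that the point $j\in\Z^m$ nearest to $\sigma t\omega$ is nonzero, and let $r$ be its distance from $\sigma t\omega$. The pigeonhole principle gives a nonzero $k\in\Z^m$ with $k\cdot j=0$ and $|k|^{m-1}\le C|j|\le C|\sigma t|$. Hence
\[
r\ge|\sigma t|\,|k\cdot\omega|/|k|\ge c|\sigma t|\,|k|^{-(2m-2)}\ge c/|\sigma t|,
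\]
and $d(\omega t)=r/\sigma$.

We have $L_\varphi(0,0,0)=0$ and $L(0,0,\varphi)-L(0,0,0)\ge c\,d(\varphi)^2$. Moreover
\begin{equation}\label{e:hess}
D^2L=\mathrm{diag}\big(\tfrac12,\,-2\,\mathrm{Id},\,H\big)+\text{error}.
\end{equation}
The error is $O(\eta)$ outside the $\varphi\varphi$-block. In that block it is bounded, and it is $o(1)$ for bounded $\varphi$.

Assume $|\psi|\le1$ from now on. For $p=-2v'/v$ we have $\int pv^2=0$. Taylor's formula therefore gives
\begin{equation}\label{e:osc}
\E_{\psi,\varphi}(v)=L(0,\psi,0)+\int\big(v'^2+\tfrac12H[\varphi+\omega t]\,v^2\big)+o(1),
\end{equation}
uniformly for $\|v\|=1$ and bounded $|\varphi|+\int(v'^2+\langle t\rangle^4v^2)$. Hence $\Lambda(\psi)\le L(0,\psi,0)+e_*+o(1)$, where $e_*$ is the lowest eigenvalue of the oscillator $-\partial_t^2+\frac12H[\omega]t^2$.

Next use $L(p,\cdot)\ge L(0,\cdot)+L_p(0,\cdot)p+p^2/6$. After integration by parts, the middle term contributes $O(\eta)\|v\|^2$ to $\E(v)$. Also $L(0,\psi,\varphi)-L(0,\psi,0)\ge c\,d(\varphi)^2-C\eta\,d(\varphi)$. So for all $v$ and $\varphi$,
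\begin{equation}\label{e:coer}
\E_{\psi,\varphi}(v)-\Lambda(\psi)\|v\|^2\ge\int\Big(\tfrac23v'^2+\big(c\,d(\varphi+\omega t)^2-C\big)v^2\Big).
\end{equation}

\paragraph{Centers.}
We fix three constants.
\begin{itemize}
\item Choose a partition $\sum\chi_k^2=1$ of $\R\setminus\{0\}$, periodic in $\log|t|$, with each $\chi_k$ supported in an interval $\pm[4\ell,\frac92\ell]$. Then $\sum\chi_k'^2\le C_0/t^2$ with an absolute constant $C_0$. Put $M=C_0+100$.
\item By \eqref{e:coer}, a passage at level at most $\Lambda(\psi)+1$ contains a time at which $d(\varphi+\omega t)\le C$. So we can fix $K$ such that, at some time within distance $K$ of any such passage, the phase lies in
\[
\Sigma=\{\varphi\in\R^m:\ |\varphi|\le K,\ \varphi\cdot H\omega=0\}.
\]
\item Fix $K_1\ge\max\{3K,5\}$ so that $c\,d^2-C\ge M+1$ in \eqref{e:coer} whenever $d\ge K_1/2$.
\end{itemize}

\begin{Definition}[center]
A time $t_0$ is a \emph{center} of a passage with profile $u$ if the phase at $t_0$ lies in $\Sigma$ and
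\begin{equation}\label{e:hardy}
\int\chi'^2u^2\ge100\int\frac{\chi^2u^2}{(t-t_0)^2}
\end{equation}
for all locally Lipschitz $\chi$ that vanish on $|t-t_0|\le K_1$.
\end{Definition}

A center lies within distance $K_1$ of the passage, since otherwise we could take $\chi=1$ on the support of $u$.

\begin{Lemma}[midpoint inequality]\label{l:mid}
There are $e_0\in(0,1]$ and $c_1>0$ such that the following holds for small $\eta,\sigma$. Consider two passages with labels $|\psi_i|\le1$ and levels $\lambda_i\le\Lambda(\psi_i)+e_0$. Suppose that they have centers, at which their phases are $\varphi_i\in\Sigma$. Then
\[
\Lambda\Big(\frac{\psi_1+\psi_2}2\Big)+c_1|\varphi_1-\varphi_2|^2\le\frac{\lambda_1+\lambda_2}2+\frac12|\psi_1-\psi_2|^2 .
\]
\end{Lemma}

\begin{proof}
Shift both centers to $t=0$. Let $u_i$ be the profiles, $\rho_i=u_i^2$, and $p_i=-\rho_i'/\rho_i$.

\emph{Step 1: moments.} Inequality \eqref{e:hardy} with $\chi=(t^4-K_1^4)_+$ gives $25\int_{|t|\ge2K_1}t^6\rho_i\le16\int t^6\rho_i$. Hence $\int\langle t\rangle^6\rho_i\le C$. Applying \eqref{e:gs} and \eqref{e:coer} to $\langle t\rangle^2u_i$ then bounds $\int\langle t\rangle^4u_i'^2$. Thus
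\begin{equation}\label{e:mom}
\int\big(\langle t\rangle^6+\langle t\rangle^4p_i^2\big)\rho_i\le C .
\end{equation}

\emph{Step 2: a Poincar\'e inequality.} Since $\varphi_i\in\Sigma$, we have $H[\varphi_i+\omega t]\ge H[\omega]t^2$. By \eqref{e:osc}, the oscillator energy of $u_i$ is at most $e_*+e_0+o(1)$. The oscillator has a spectral gap, so $u_i\ge0$ is close in $H^1$ to the Gaussian ground state. For small $e_0,\eta,\sigma$ we get $c\le u_i\le C$ on $[-2K_1,2K_1]$.

Let $g$ be Lipschitz. On that interval, $|g-g(0)|^2\le C\int g'^2\rho_i$. Apply \eqref{e:hardy} to the product of $g-g(0)$ with a cutoff that is $0$ for $|t|\le K_1$ and $1$ for $|t|\ge2K_1$. This gives
\[
\int\langle t\rangle^{-2}(g-g(0))^2\rho_i\le C\int g'^2\rho_i .
\]
The same then holds for $\rho=(\rho_1+\rho_2)/2$. If $\int g\rho=0$, then $g(0)=-\int(g-g(0))\rho$, which we bound by Cauchy--Schwarz and \eqref{e:mom}. Therefore
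\begin{equation}\label{e:poin}
\int\langle t\rangle^{-2}g^2\rho\le C\int g'^2\rho\qquad\text{if }\int g\rho=0 .
\end{equation}

\emph{Step 3: the test function $\sqrt\rho$.} The set $\{\rho>0\}$ is an interval, since both passages contain $0$. On it, put
\[
g=\frac{\rho_1-\rho_2}{2\rho},\qquad \bar p=-\frac{\rho'}{\rho}=\frac{\rho_1p_1+\rho_2p_2}{2\rho}.
\]
Then $\int g\rho=0$. Where both $\rho_i$ are positive, $g'=-\frac12(1-g^2)(p_1-p_2)$, and elsewhere $g'=0$. The endpoint behavior of passages shows that $g'$ is bounded. Where both $\rho_i$ are positive, we also have
\begin{equation}\label{e:gain}
\tfrac12\sum_i\rho_i(p_i-\bar p)^2=\tfrac14(1-g^2)(p_1-p_2)^2\rho\ge g'^2\rho .
\end{equation}

Write $(\psi_{1,2},\varphi_{1,2})=(\bar\psi,\bar\varphi)\pm\zeta$, with $\zeta=(\zeta_\psi,\zeta_\varphi)$, and $z(t)=(\bar\psi,\bar\varphi+\omega t)$. Let $\beta(t)$ be $\eta$ plus the supremum of the error in \eqref{e:hess} over $|\varphi|\le K+|t|$. It is bounded, and it is $o(1)$ locally uniformly in $t$. With $G(t)=L_z(\bar p,z(t))\cdot\zeta$, Taylor's formula gives
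\[
L(p_i,z\pm\zeta)\ge L(\bar p,z)+L_p(\bar p,z)(p_i-\bar p)\pm G+\tfrac16(p_i-\bar p)^2-|\zeta_\psi|^2+\tfrac12H[\zeta_\varphi]-C\beta|\zeta|^2 .
\]
Multiply by $\rho_i/2$, sum over $i$, and integrate. The terms with $L_p$ cancel, and $\int\rho L(\bar p,z)=\E_{\bar\psi,\bar\varphi}(\sqrt\rho)\ge\Lambda(\bar\psi)$. With $D=\int g'^2\rho$, we obtain from \eqref{e:gain} and \eqref{e:mom}
\begin{equation}\label{e:almost}
\frac{\lambda_1+\lambda_2}2\ge\Lambda(\bar\psi)+\int gG\rho+\frac D6-|\zeta_\psi|^2+\frac12H[\zeta_\varphi]-o(1)|\zeta|^2 .
\end{equation}

Let $G_0=L_z(0,z(0))\cdot\zeta$. Because $\zeta_\varphi\cdot H\omega=0$, equation \eqref{e:hess} gives $|G-G_0|\le C\beta(t)(|\bar p|+|t|)|\zeta|$. Now use $\int g\rho=0$, then \eqref{e:poin}, and then \eqref{e:mom} with $\bar p^2\rho\le\frac12\sum p_i^2\rho_i$:
\[
\Big|\int gG\rho\Big|\le C|\zeta|\sqrt D\,\Big(\int\beta^2\langle t\rangle^2(\bar p^2+t^2)\rho\Big)^{1/2}=o(1)|\zeta|\sqrt D\le\frac D6+o(1)|\zeta|^2 .
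\]
For small $\eta,\sigma$, the right side of \eqref{e:almost} is therefore at least $\Lambda(\bar\psi)-2|\zeta_\psi|^2+\frac14H[\zeta_\varphi]$. This is the claim.
\end{proof}

Put $C_1=\sqrt{M/c_1}$. Fix $T_0\ge2K_1$ with $M/T_0^2\le e_0$ and $3T_0^2>C_1$. For $T\ge T_0$, a \emph{$T$-passage} is a passage with $|\psi|\le1$, duration at most $T$, and level at most $\Lambda(\psi)+M/T^2$.

\begin{Lemma}[induction]\label{l:ind}
If $\eta$ and $\sigma$ are small, then for all $T\ge T_0$, every $T$-passage has a center.
\end{Lemma}

\begin{proof}
By induction over dyadic ranges of $T$, we may assume the claim for all scales in $[T_0,T/2]$. Consider a $T$-passage on $I$, with level $\lambda$ and profile $u$. Throughout, $\psi$ and $\varphi$ are those of this passage, and $\Lambda=\Lambda(\psi)$.

If $T\le2T_0$, let $t_0$ be a time within distance $K$ of $I$ at which the phase lies in $\Sigma$. If $T>2T_0$, Lemma~\ref{l:dual}(iii) gives a $T/2$-passage in the $1$-neighborhood of $I$, because $M+80\le4M$. In that case let $t_0$ be a center of this shorter passage. Shift time so that $t_0=0$. In both cases $I\subset[-2T,2T]$.

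Let $J=\pm[4\ell,\frac92\ell]$ meet both $I$ and $\{|t|>K_1\}$, so that $1\le\ell\le T/2$. We claim that
\begin{equation}\label{e:gap}
\E(v)-\lambda\|v\|^2\ge\frac M{2\ell^2}\|v\|^2\qquad\text{for all $v$ supported in $J$.}
\end{equation}

Suppose first that $\ell\le T_0$. For small $\sigma$, \eqref{e:dio} gives $d(\varphi+\omega t)\ge4\ell-K\ge K_1/2$ on $J$. Then \eqref{e:gap} follows from \eqref{e:coer} and the choice of $K_1$.

Suppose next that $\ell>T_0$, so that $T>2T_0$. We have $\lambda\le\Lambda+M/(4\ell^2)$. If \eqref{e:gap} fails, then $\E(v)<(\Lambda+M/\ell^2)\|v\|^2$ for some $v$ supported in $J$. Lemma~\ref{l:dual}(ii) gives an $\ell$-passage in the $\ell/4$-neighborhood of $J$. By induction it has a center $t_1$, and $3\ell\le|t_1|\le6\ell$. Apply Lemma~\ref{l:mid} to this passage and to the $T/2$-passage centered at $0$. Together with \eqref{e:dio}, it gives
\[
\min\Big\{3\ell,\ \frac{c}{6\sigma^2\ell}\Big\}\le d(\omega t_1)\le\frac{C_1}\ell .
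\]
This is impossible once $\sigma^2<c/(6C_1)$, a condition that does not involve $\ell$ or $T$. So \eqref{e:gap} holds.

Now let $\chi$ vanish on $[-K_1,K_1]$. Apply \eqref{e:gap} and \eqref{e:gs} to $v=\chi\chi_ku$. Since $|t|\ge4\ell$ on $J$, we get
\[
\int\big((\chi\chi_k)'\big)^2u^2\ge4M\int\chi^2\chi_k^2u^2/t^2 .
\]
Sum over $k$ and use $\sum((\chi\chi_k)')^2=\chi'^2+\chi^2\sum\chi_k'^2$. This yields \eqref{e:hardy}, because $4M-C_0\ge100$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:loc}]
By Lemma~\ref{l:dual}(iii), each label $|\psi|\le1$ admits $T$-passages for every $T\ge T_0$. Apply Lemmas \ref{l:ind} and \ref{l:mid} with labels $\pm\psi$, and let $T\to\infty$. This gives $0\le\frac12(\Lambda(\psi)+\Lambda(-\psi))+2|\psi|^2$. Since $\Lambda\le0$, we conclude that $\Lambda(\psi)\ge-4|\psi|^2$.

Now take a passage at a small level $\lambda>0$ with $|\psi|\le\sqrt\lambda$, and put $T=\lambda^{-1/2}$. Its $1$-neighborhood contains a passage of duration at most $T$ at level $21\lambda\le\Lambda(\psi)+25/T^2$. This is a $T$-passage, so it has a center, within distance $K_1+1$ of the original passage. By Lemma~\ref{l:mid}, the phases at any two centers obtained in this way satisfy
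\[
c_1|\varphi_1-\varphi_2|^2\le21\lambda+2\lambda+4\lambda .
\]
They therefore all lie in one ball of radius $C\sqrt\lambda$. Undoing the rescaling proves the proposition.
\end{proof}

\section{Depinning with random modulation --- an essential singularity}\label{s:4}

Let $N(t)\in\{0,1\}$ be a Markov process that leaves state $i$ at rate $r_i>0$, and consider
\[
\dot\xi=s_0(S_\xi\theta;\mu)-\delta N(t).
\]

\begin{Theorem}\label{t:2}
Let $S,\nu,s_0,a,b$ be as in Section~\ref{s:2}, with $s_0$ smooth. Let $\nu$ have local dimension $\kappa$ at $\theta_*$, and fix a small $\delta>0$. For $\nu$-almost every $\theta$, fronts are pinned for small $\mu<0$, and for each small $\mu>0$, almost surely,
\[
\bar s_\pm\asymp\mu^{-3(\kappa-1)/4}\exp\Big(-\frac{\pi r_0}{\sqrt{ab\mu}}\Big).
\]
\end{Theorem}

\begin{proof}
We use the same gates, in the unscaled coordinates $(X,\Psi)$. For $\mu<0$, gates with small $\Psi$ contain points where $s_0<0$, and this gives pinning.

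Let $\mu>0$, $v_0=s_0$ and $v_1=s_0-\delta$. Fix a small $\ell$ such that $v_1\le-\delta/2$ for $|X|,|\Psi|\le\ell$. Outside this set $v_0\ge c$. A gate with $|\Psi|>\ell$ is crossed as soon as $N$ stays $0$ for a time $C$, so its crossing time has a uniform exponential tail.

Let $|\Psi|\le\ell$ and $\tau=\int_{-\ell}^\ell dX/v_0$. Let $P_i(X)$ be the probability of leaving $[-\ell,\ell]$ to the right, starting from $X$ with $N=i$. Then
\[
v_0P_0'=r_0(P_0-P_1),\qquad v_1P_1'=r_1(P_1-P_0),\qquad P_1(-\ell)=0,\quad P_0(\ell)=1 .
\]
The difference $D=P_0-P_1$ solves $D'=(r_0/v_0+r_1/v_1)D$. Since $r_1/v_1$ is bounded,
\[
1=P_0(-\ell)+\int_{-\ell}^\ell\frac{r_0D}{v_0}\,dX\asymp P_0(-\ell)\,e^{r_0\tau}.
\]

An \emph{attempt} starts at an upward crossing of $X=-\ell$, where necessarily $N=0$. It ends at the next such crossing, or successfully when the front leaves the gate. By the strong Markov property, attempts are independent and identically distributed. The success probability is $\asymp e^{-r_0\tau}$, since after reaching $\ell$ the front leaves the gate if $N$ stays $0$ for a time $C$.

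The duration of an attempt has mean at least $c$. It also has a uniform exponential tail, for the following reason. From a state with $|X|>\ell$ and $N=0$, the attempt ends if $N$ stays $0$ for a time $C$. From a state with $|X|\le\ell$ and $N=1$, it ends if $N$ stays $1$ for a time $C$ and then $0$ for a time $C$. From any other state, one of these two is reached no later than the next jump.

By Wald's identity, the mean crossing time given the past is $\asymp e^{r_0\tau}$. For fixed $\mu$, the second moments of crossing times are bounded. The strong law for martingale differences and Birkhoff's theorem give
\[
1/\bar s_\pm\asymp1+\int_{|\Psi|\le\ell}e^{r_0\tau}\,d\nu_\perp .
\]

Let $E$ be the minimum of $v_0$ in $X$, and $2\hat a$ the second derivative there. In a Morse coordinate with $v_0=E+Y^2$, we have $dX=(\hat a^{-1/2}+c'Y+O(Y^2))\,dY$. Hence $\tau=\pi(\hat aE)^{-1/2}+O(1)$. Also $\hat aE=a(b\mu+|\Psi|^2)(1+O(\mu+|\Psi|))$, so that
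\[
\tau=\frac{\pi}{\sqrt{a(b\mu+|\Psi|^2)}}+O(1).
\]
The main term falls short of its value at $\Psi=0$ by an amount $\asymp\mu^{-3/2}\min\{|\Psi|^2,\mu\}$. Decompose the integral into dyadic annuli starting at radius $\mu^{3/4}$, and use $\nu_\perp(B_r)\asymp r^{\kappa-1}$. The integral is then $\asymp\mu^{3(\kappa-1)/4}\exp(\pi r_0/\sqrt{ab\mu})$, as claimed.
\end{proof}

\section{Depinning in the Nagumo equation --- an example}\label{s:5}

Let $U_*(y)=-\tanh(y/\sqrt2)$, and let $k=(k_1,\dots,k_n)$ have rationally independent entries. Put
\[
\hat c_j=\|U_*'\|^{-2}\int U_*'(y)^2\cos(2\pi k_jy)\,dy .
\]
These numbers are positive, since $\mathrm{sech}$, and hence $\mathrm{sech}^4$, has a positive Fourier transform. With $\omega$ as in Hypothesis~\ref{h:1}, consider
\begin{equation}\label{e:nag}
\begin{aligned}
U_t&=U_{xx}+(1-U^2)\big(U+\alpha A(x,\alpha t)\big),\\
A(x,t)&=\mu+\sum_{j=1}^n\big(\hat c_j+\cos2\pi(\theta_j+k_jx)\big)+\delta\sum_{j=1}^m\cos2\pi(\varphi_j+\varepsilon\omega_jt).
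\end{aligned}
\end{equation}

\begin{Theorem}\label{t:3}
There are $\delta_0,\varepsilon_0>0$ such that the following holds for $0<\delta\le\delta_0$, $0<\varepsilon\le\varepsilon_0\sqrt\delta$, and all sufficiently small $\alpha>0$. For all $\theta$ and $\varphi$, solutions of \eqref{e:nag} that start $H^1$-close to a translate of $U_*$ stay close to $U_*(\cdot-\xi(t))$. The position $\xi$ satisfies the forward-time conclusions of Theorem~\ref{t:1} with $\kappa=n$.
\end{Theorem}

\begin{proof}
We use the decomposition of \cite[\S3]{ST}. Write $U=U_*(y)+w(t,y)$, with $y=x-\xi(t)$ and $\langle w,U_*'\rangle=0$. Put $\mathcal L=\partial_y^2+1-3U_*^2$ and
\[
Q=-3U_*w^2-w^3+\alpha A\,\big(1-(U_*+w)^2\big).
\]
Then
\[
\dot\xi=-\frac{\langle Q,U_*'\rangle}{\langle U_*'+w_y,U_*'\rangle},\qquad
w_t=\mathcal Lw+Q+\dot\xi\,(U_*'+w_y).
\]
The right sides depend on $\xi$ and $t$ only through $z=(\theta+k\xi,\varphi+\alpha\varepsilon\omega t)\in\T^{n+m}$. We obtain an autonomous system $\dot z=G$, $w_t=\mathcal Lw+F$. The operator $\mathcal L$ is self-adjoint, with $\mathcal L\le-\frac32$ on the orthogonal complement of $U_*'$. The maps $F\in L^2$ and $G$ are smooth in $z$, in the parameters, and in small $w\in H^1$. Both are $O(|\alpha|+\|w\|_{H^1}^2)$.

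For such systems, the invariant manifold theorem \cite[Chs.~6, 9]{H} gives, for small $\alpha$, an invariant graph $w=w_*(z)$. It is $C^4$ jointly in $z$ and the parameters, it vanishes at $\alpha=0$, and it attracts nearby solutions exponentially with asymptotic phase.

Since $1-U_*^2=-\sqrt2\,U_*'$, the flow on this graph is \eqref{e:pos} in the time $\alpha t$. Here $s=s_0+\delta s_1+O(\alpha)$ in $C^2$, with
\[
s_0=\sqrt2\Big(\mu+\sum_j\hat c_j(1+\cos2\pi\theta_j)\Big),\qquad s_1=\sqrt2\sum_j\cos2\pi\varphi_j .
\]
Hypothesis~\ref{h:2} holds, and $s\in\mathcal U_\delta$ for small $\alpha$. The measure $\nu$ is Lebesgue measure on $\T^n$. By unique ergodicity, the gate densities in the proof of Theorem~\ref{t:1} are valid for every $\theta$.
\end{proof}

For instance, a medium with three spatial frequencies has a jump in the speed when $\delta=0$. For arbitrarily small $\delta>0$, five temporal frequencies give $\bar s_\pm\asymp\mu-\mu_c$, and seven give $\bar s_\pm\asymp(\mu-\mu_c)^2$. Remark~\ref{r:lim} applies here, since $\partial_\mu s>0$.

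\section{Summary and extensions}\label{s:6}

\paragraph{Summary of results.}
Spatial and temporal complexity act in opposite directions. A larger spatial dimension makes the strongest obstacles rarer, and more temporal frequencies make the moments at which they yield rarer. The exponent \eqref{e:law} is set by the difference of the two dimensions. Under random switching, the favorable moments are exponentially rare and dominate for every spatial dimension.

\paragraph{The borderline case.}
For $\kappa=m\ge2$ we have determined the exponent, $\gamma=0$, but have shown only that $c/|\log(\mu-\mu_c)|\le\bar s_\pm\le C$. A matching logarithmic upper bound would have to exclude fronts that arrive at most gates just as these open. We do not know whether it always holds.

\paragraph{Extensions.}
Slowness of the modulation enters only through Proposition~\ref{p:loc}. The threshold and the lower bounds in Theorem~\ref{t:1} are therefore valid for all $\varepsilon>0$. For fast modulation, averaging suggests a return to the static exponent, and the transition between the two regimes is open. So are large modulations, critical points that are rest points of $S$, and modulations generated by chaotic flows.

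\begin{thebibliography}{99}
\small
\bibitem{AAKS} N. Ankney, M. Avery, T. Khain, A. Scheel. Pinning and depinning: from periodic to chaotic and random media. \emph{Chaos} 29 (2019); arXiv:1809.04241.
\bibitem{BDK} R. Bastiaansen, A. Doelman, T. J. Kaper. Multi-front dynamics in spatially inhomogeneous Allen--Cahn equations. arXiv:2501.16195.
\bibitem{B} I. Bena. Dichotomous Markov noise: exact results for out-of-equilibrium systems. \emph{Int. J. Mod. Phys. B} 20 (2006); arXiv:cond-mat/0606116.
\bibitem{BBB} M. Berti, L. Biasco, P. Bolle. Drift in phase space: a new variational mechanism with optimal diffusion time. \emph{J. Math. Pures Appl.} 82 (2003).
\bibitem{BGW} J. Bourgain, F. Golse, B. Wennberg. On the distribution of free path lengths for the periodic Lorentz gas. \emph{Comm. Math. Phys.} 190 (1998).
\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch, B. Simon. \emph{Schr\"odinger Operators}. Springer, 1987.
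\bibitem{DLX} W. Ding, X. Liang, L. Xu. Bistable fronts in periodic media: phase reduction and realization of circle flows. arXiv:2610.34228.
\bibitem{EM} \'I. Emilsd\'ottir, G. Monakov. Dynamical Lifshitz tails. arXiv:2605.27793.
\bibitem{FSW} J. Fr\"ohlich, T. Spencer, P. Wittwer. Localization for a class of one-dimensional quasi-periodic Schr\"odinger operators. \emph{Comm. Math. Phys.} 132 (1990).
\bibitem{GSV} M. Goldstein, W. Schlag, M. Voda. On the spectrum of multi-frequency quasiperiodic Schr\"odinger operators with large coupling. \emph{Invent. Math.} 217 (2019); arXiv:1708.09711.
\bibitem{H} D. Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{J} T. J\"ager. The creation of strange non-chaotic attractors in non-smooth saddle-node bifurcations. \emph{Mem. Amer. Math. Soc.} 201 (2009).
\bibitem{JM} R. Johnson, J. Moser. The rotation number for almost periodic potentials. \emph{Comm. Math. Phys.} 84 (1982).
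\bibitem{OWGF} H. Osinga, J. Wiersig, P. Glendinning, U. Feudel. Multistability and nonsmooth bifurcations in the quasiperiodically forced circle map. arXiv:nlin/0005032.
\bibitem{ST} A. Scheel, S. Tikhomirov. Depinning asymptotics in ergodic media. In \emph{Patterns of Dynamics}, Springer, 2017; arXiv:1610.07102.
\bibitem{S} Ya. G. Sinai. Anderson localization for one-dimensional difference Schr\"odinger operator with quasiperiodic potential. \emph{J. Stat. Phys.} 46 (1987).
\end{thebibliography}

\end{document}
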